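\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Extinction of solitons]{Extinction of KdV solitons on the left half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of all finite-energy solutions of the KdV equation on the left half-line, with Dirichlet and Neumann data in the natural spaces $H^{2/3}$ and $H^{1/3}$. In this problem solitons run into the boundary, and the boundary feeds energy into the solution. With no smallness, spatial decay or spectral assumption, we prove that the solution stays bounded in $H^1$ and converges to zero uniformly. Thus no soliton survives, even when the mass is conserved. The remaining mass spreads along rays according to the group velocity of the Airy equation. We also construct the solution describing the collision of a single soliton with the boundary, and compute two moments of the radiation it produces. The proofs use the Gardner transform with a complex parameter.
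\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
The Korteweg--de Vries (KdV) equation $\partial_tu+\partial_x(\partial_x^2u+u^2)=0$ has the soliton solutions $Q_c(x-ct-x_0)$, where
\[
Q_c(s)=\frac{3c}{2}\operatorname{sech}^2\Big(\frac{\sqrt c\,s}{2}\Big),\qquad c>0 .
\]
They all move to the right. On $\R^+=(0,\infty)$ they therefore leave the boundary behind, while on $\R^-=(-\infty,0)$ they must hit it. This paper is about the second situation, that is, the initial boundary value problem (IBVP)
\begin{equation}\label{IBVP}
\begin{cases}
\partial_tu+\partial_x(\partial_x^2u+u^2)=0, & x<0,\ t>0,\\
u(x,0)=u_0(x), & x<0,\\
u(0,t)=f(t),\quad \partial_xu(0,t)=f_1(t), & t>0,
\end{cases}
\end{equation}
for real-valued $u$. The difficulty is already present when $f=f_1=0$. Then the mass $M[u]=\frac12\int_{\R^-}u^2$ is conserved, so an incoming soliton cannot be absorbed. It cannot turn back as a soliton either. Moreover, the energy $E[u]=\int_{\R^-}(\frac12u_x^2-\frac13u^3)$ \emph{increases}:
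\begin{equation}\label{Egrow}
E[u](t)=E[u_0]+\frac12\int_0^t(\partial_x^2u)^2(0,s)\,ds ,
\end{equation}
and the trace on the right is not prescribed. Does the energy stay bounded? What becomes of the solitons?

\subsection{Earlier work on half-lines}
For well-posedness on $\R^+$ we refer to Bona, Sun and Zhang \cite{BSZ}, Colliander and Kenig \cite{CK} and Holmer \cite{Holmer}. For \eqref{IBVP}, the local theory at low regularity is in \cite{Holmer}, and the global theory is due to Faminskii \cite{Fa1,Fa2}. These results give estimates on bounded time intervals.

Cavalcante and Mu\~noz \cite{CM1} proved that a soliton placed far from the origin is orbitally stable on $\R^+$ under the zero boundary condition. In \cite{CM2} they obtained asymptotic stability, and decay along sequences of times in certain regions. Decay of this kind on a $\mathcal Y$-junction was recently proved by Cavalcante and De Nitti \cite{CDN}. On $\R^-$, the stability theorem of \cite{CM1} concerns negative times only. For positive times, that paper identifies the last term in \eqref{Egrow} as the obstruction. It leaves open two problems on $\R^+$ that are mirror images of ours: the backward evolution of a soliton, and the existence of an exact solution that plays the role of the soliton.

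On the line, inverse scattering describes the emergence of solitons from rapidly decaying data \cite{ES}. On a half-line, the method of Fokas \cite{Fokas} and the evolution law of the Weyl function (see Sakhnovich \cite{Sa}) involve the unknown boundary values, whose behavior at infinity is precisely the issue. Formal asymptotics on $\R^-$ for constant data were derived by Leach \cite{Leach}. To our knowledge, neither a uniform bound in the energy space nor the fate of a soliton was known for \eqref{IBVP}.

\subsection{Main results}
We call the real-valued data \emph{admissible} if
\[
(u_0,f,f_1)\in H^1(\R^-)\times H^{2/3}(\R^+)\times H^{1/3}(\R^+),\qquad u_0(0)=f(0),
\]
and we write $D$ for the sum of the three norms. The exponents $\frac23$ and $\frac13$ are those of the traces of $H^1$ solutions of the linear equation. The corresponding global solution, given by Theorem \ref{well} below, is called a \emph{finite-energy solution}.

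\begin{thm}[Uniform bounds]\label{T1}
Every finite-energy solution of \eqref{IBVP} satisfies
\[
\sup_{t\ge0}\|u(t)\|_{H^1(\R^-)}+\|\partial_x^2u(0,\cdot)\|_{L^2(\R^+)}\le C(D).
\]
\end{thm}

Our principal result says that the boundary destroys every soliton, and that no other coherent structure takes its place.

\begin{thm}[Extinction]\label{T2}
Every finite-energy solution of \eqref{IBVP} satisfies
\[
\lim_{t\to+\infty}\|u(t)\|_{L^\infty(\R^-)}=0 .
\]
\end{thm}

The data may be large, and may carry infinitely many solitons that reach the boundary at arbitrarily late times. The limit is taken along all times and over the whole half-line. The next theorem locates the mass. We extend $u(t)$ by zero and denote by $\widehat u(\xi,t)$ its unitary Fourier transform.

\begin{thm}[Radiation]\label{T3}
For every finite-energy solution there is a finite, even, nonnegative measure $\nu$ on $\R$ such that, for all bounded continuous $\varphi$, as $t\to+\infty$,
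\[
\int_\R\varphi(\xi)|\widehat u(\xi,t)|^2d\xi\to\int\varphi\,d\nu,\qquad
\int_{\R^-}\varphi\Big(\frac xt\Big)u^2(x,t)\,dx\to\int\varphi(-3\xi^2)\,d\nu(\xi).
\]
\end{thm}

Finally, we follow a single soliton through the collision.

\begin{thm}[Collision with the boundary]\label{T4}
Let $c>0$. There is a unique $U$ on $\R^-\times\R$ that is a finite-energy solution with $f=f_1=0$ on every interval $[t_0,\infty)$, and satisfies
\[
\|U(t)-Q_c(\cdot-ct)\|_{L^2(\R^-)}=O(e^{c^{3/2}t})\qquad\text{as }t\to-\infty .
\]
It is bounded in $H^3(\R^-)$ for $t\in\R$, and $U(t)-Q_c(\cdot-ct)\to0$ in $H^2(\R^-)$ as $t\to-\infty$. As $t\to+\infty$ it tends to zero uniformly, and its measure $\nu$ satisfies
\[
\nu(\R)=6c^{3/2},\qquad \int\xi^4\,d\nu=\tfrac{18}{7}\,c^{7/2}.
\]
\end{thm}

In other words, a soliton of speed $c$ is converted into radiation of the same mass, whose velocities have root mean square $\sqrt{27/7}\,c$.

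\begin{rem}[The right half-line]
The symmetry $(x,t)\mapsto(-x,-t)$ turns these theorems into answers to the two problems of \cite{CM1}. To run the solutions of \cite{CM1} backwards one must also prescribe $\partial_xu(0,t)$. For every choice in $H^{1/3}$, the solution stays bounded in $H^1$ and its soliton disappears. Moreover, $U(-x,-t)$ is an exact solution on $\R^+\times\R$, with zero boundary value, that converges to $Q_c(x-ct)$ as $t\to+\infty$.
\end{rem}

\begin{rem}[What is not proved]
We obtain no rate in Theorem \ref{T2}, and we do not exclude an atom of $\nu$ at $\xi=0$. Also, for $f=f_1=0$ and smoother data, a uniform bound follows simply from a higher conservation law (Lemma \ref{higher}). That argument is not available in the energy space.
\end{rem}

\subsection{Comments on the proofs}
Our main tool is the Gardner transform $v$ of the solution \cite{MGK}, which depends on a parameter $\ka$. Its use for a priori estimates on the line goes back to \cite{KPST,BK}, and related local conservation laws are central in \cite{KV}. The proof has three steps.

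First, the boundary \emph{dissipates} $\int v^2$ for real $\ka$, although it increases the energy. We transfer this information to complex $\ka$ by subharmonicity and insert it in a form of Fokas' global relation \cite{Fokas}. This bounds the unknown trace. Second, a virial argument shows that $\int v^2$ cannot remain large, which pushes the bottom of the spectrum of the Lax operator up to zero. Third, for $\ka$ close to $i\beta$, a positive conserved density is transported with velocity close to $-12\beta^2$. Hence a profile that does not disperse can only carry one frequency, and this is impossible in $L^2$.

The use of limit profiles follows Martel and Merle \cite{MM}. The third step is also inspired by the sum rule of Deift and Killip \cite{DK} and by Remling's theorem on limits of potentials \cite{Re}, although we use neither result. The approximation scheme for Theorem \ref{T4} is that of Martel \cite{Ma}.

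\subsection{Organization of this paper}
Section \ref{S2} contains the Cauchy theory and the Gardner transform. Theorem \ref{T1} is proved in Section \ref{S3}, Theorem \ref{T2} in Sections \ref{S4}--\ref{S6}, and Theorems \ref{T3} and \ref{T4} in Sections \ref{S7} and \ref{S8}. Two lemmas are proved in the appendices.

\section{Preliminaries}\label{S2}

\subsection{Function spaces}
We write $\|\cdot\|$ for the $L^2$ norm in $x$, and $\|\cdot\|_{L^2_t}$ for the norm of $L^2(0,\infty)$. We use the following standard facts (see \cite{CK}). Extension by zero is bounded on $H^{1/3}(\R^+)$, and on the functions of $H^{2/3}(\R^+)$ or $H^1(\R^+)$ that vanish at the origin. In these three spaces $C_c^\infty(\R^+)$ is dense. Multiplication by the characteristic function of an interval is bounded on $H^{1/3}$, uniformly in the interval. Functions of $H^{2/3}(\R^+)$ are continuous and vanish at infinity.

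\subsection{Existence and continuity}
\begin{thm}[Faminskii \cite{Fa2}]\label{well}
Let $T>0$ and let $s\ge1$ be an integer. Assume that $(u_0,f,f_1)\in H^s(\R^-)\times H^{(s+1)/3}(0,T)\times H^{s/3}(0,T)$ satisfies the compatibility conditions at $x=t=0$; for $s=1$ the only one is $u_0(0)=f(0)$. Then \eqref{IBVP} has a solution with
\[
\partial_t^ju\in C([0,T];H^{s-3j}(\R^-)),\qquad
\partial_x^lu\in C((-\infty,0];H^{(s+1-l)/3}(0,T))
\]
for $3j\le s$ and $l\le s+1$. In these norms the solution is a Lipschitz function of the data on bounded sets.
\end{thm}

A solution will be called \emph{smooth} if it lies in $C^\infty([0,\infty);H^k(\R^-))$ for all $k$, and $f,f_1$ vanish for large $t$. Admissible data are limits of smooth compactly supported data for which $u_0$ and $f$ equal the same constant, and $f_1$ vanishes, near the origin. Such data satisfy all compatibility conditions. So every finite-energy solution is a limit of smooth ones, in the norms of Theorem \ref{well} with $s=1$.

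Until Section \ref{S8} we work with $q=-u/3$ and its traces:
\begin{equation}\label{qeq}
q_t+q_{xxx}-6qq_x=0,\qquad (h_0,h_1,g)(t)=(q,q_x,q_{xx})(0,t).
\end{equation}
The functions $h_0,h_1$ are given, and $g$ is unknown.

\subsection{The Gardner transform}
Let $\Omega$ be $\R^-$ or $\R$, let $q\in L^2(\Omega)$ be real, and let $\ka=\al+i\beta$ with $\al>0$. The Gardner transform of $q$ is the solution $v\in H^1(\Omega)$, if there is one, of
\begin{equation}\label{ric}
v_x+2\ka v+v^2=q .
\end{equation}
Thus $\ka+v=\psi_x/\psi$, where $-\psi_{xx}+q\psi=-\ka^2\psi$ and $\psi$ decays at $-\infty$. If $\beta>0$, we define real functions $y,w,\cE$ by
\[
v=w+\ka(y-1),\qquad \cE=|v|^2/y .
\]
Since $\ka^2=2\al\ka-|\ka|^2$, equation \eqref{ric} is then equivalent to
\begin{equation}\label{yw}
y_x=2\al(1-y^2)-2wy,\qquad w_x=q-w^2+|\ka|^2(y^2-1).
\end{equation}

\begin{lem}\label{gardner}
\begin{enumerate}
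\item[(a)] There is at most one $v$. Suppose it exists and $\|v\|\le A$. Then $\|v\|_{H^1}\le C(A,\ka,\|q\|)$. Moreover, the transform exists and is analytic in $(\tilde q,\tilde\ka)$ for $\|\tilde q-q\|+|\tilde\ka-\ka|<r$. Here $r>0$ depends only on $A$ and $\ka$, and is locally uniform in them.
\item[(b)] If $\al^3\ge4\|q\|^2$, then $v$ exists and
\[
\|v\|\le\al^{-1}\|q\|,\qquad \|v\|_\infty\le\al^{-1/2}\|q\|,\qquad \|v_x\|_\infty\le C\al^{-1/2}\|q_x\|,
\]
the last bound holding when $q\in H^1$.
\item[(c)] If $\beta>0$, then $v$ exists, $y>0$, and
\begin{equation}\label{Eineq}
\cE_x+\al(1+1/y)\cE\le q^2/\al,\qquad \cE\le\|q\|^2/\al .
\end{equation}
The norms $\|v\|_{H^1}$ and $\|1/y\|_\infty$ are bounded when $\|q\|$ is bounded and $\ka$ stays in a compact subset of $\{\al>0,\ \beta>0\}$.
\end{enumerate}
\end{lem}
\begin{proof}See Appendix \ref{AppA}.\end{proof}

By uniqueness, $v$ is real for real $\ka$, and the case $\beta<0$ follows by conjugation. For a solution of \eqref{qeq} we put
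\[
V(t,\ka)=v(0,t;\ka),\qquad W=2\ka V-h_0,\qquad \cM(t,\ka)=\int_{-\infty}^0v^2dx .
\]

\begin{lem}\label{evol}
On any time interval on which $v$ exists,
\begin{align}
v_t&=\partial_x\big((2q-4\ka^2)(\ka+v)-q_x\big),\label{vt}\\
(v^2)_t&=F_x,\qquad F=q^2-2q_xv+(2q-4\ka^2)v^2,\label{flux}\\
V_t&=8\ka^3V-4\ka^2h_0+2\ka h_1+h_0^2-g+S,\qquad S=W^2+2h_1V-2h_0V^2 .\label{Vt}
\end{align}
\end{lem}
\begin{proof}
Let $q$ be smooth, let $m=\ka+v$, and denote by $\tilde v=-q_{xx}+2mq_x+(2q-4\ka^2)v_x$ the right side of \eqref{vt}. Since $v_x+m^2=q+\ka^2$ and $v_{xx}+2mv_x=q_x$,
\[
\tilde v_x+2m\tilde v=-q_{xxx}+4q_x(v_x+m^2)+(2q-4\ka^2)q_x=q_t .
\]
The function $v_t$ solves the same equation, and $\partial_x+2m$ is injective on $H^1$. This gives \eqref{vt}. Next, $F_x-2v\tilde v=2q_x(q-v_x-2\ka v-v^2)=0$. Evaluating $\tilde v$ at $x=0$, where $v_x=h_0-2\ka V-V^2$, gives \eqref{Vt}.
\end{proof}

For finite-energy solutions, these identities and those derived from them hold in integrated form, boundary terms included. This follows by approximation, from Theorem \ref{well} and Lemma \ref{gardner}(a).

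\section{Mass and energy estimates}\label{S3}

In this section $C$ depends only on $D$, and $G=\|g\|_{L^2_t}\in[0,\infty]$.

\subsection{Three functionals}
For a smooth solution, integration by parts gives
\begin{align}
\frac d{dt}\|q\|^2&=4h_0^3+h_1^2-2h_0g,\label{mass}\\
\frac d{dt}\int_{-\infty}^0\Big(\frac12q_x^2+q^3\Big)dx&=h_1h_0'+\frac12(g-3h_0^2)^2 .\notag
\end{align}
By duality, $|\int_0^th_1h_0'|\le C\|h_1\|_{H^{1/3}}\|h_0\|_{H^{2/3}}$ uniformly in $t$. Also $\int|q|^3\le C\|q\|^{5/2}\|q\|_{H^1}^{1/2}$. Therefore
\begin{equation}\label{byG}
\sup_t\|q(t)\|^2+\sup_t\|q(t)\|_{H^1}\le C(1+G).
\end{equation}
For the third functional, $\cM$, the boundary term has a favorable sign and does not contain $g$.

\begin{lem}\label{dissip}
Let $q$ be a finite-energy solution and $\ka>0$. Assume that $v(t_0)$ exists and that $h_0\le\ka^2$ on $[t_0,\infty)$. Then $v(t)$ exists for all $t\ge t_0$, and
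\begin{equation}\label{diss}
\|v(t)\|^2+\ka^2\int_{t_0}^tV^2\le\|v(t_0)\|^2+\|h_0\|_{L^2_t}^2+\ka^{-2}\|h_1\|_{L^2_t}^2 .
\end{equation}
Moreover $\cM(t,\ka)$ has a limit as $t\to\infty$.
\end{lem}
\begin{proof}
By \eqref{flux},
\[
\partial_t\cM=h_0^2-2h_1V+(2h_0-4\ka^2)V^2\le h_0^2+\ka^{-2}h_1^2-\ka^2V^2 .
\]
This gives \eqref{diss} as long as $v$ exists. By Lemma \ref{gardner}(a) and the continuity of $q$ in $L^2$, it exists for all $t\ge t_0$. Finally, $\partial_t\cM\in L^1(t_0,\infty)$.
\end{proof}

\subsection{Estimate of the unknown trace}
The next lemma carries such bounds to complex $\ka$.

\begin{lem}\label{twoconst}
Let $\phi(t,\ka)$ be continuous for $t\ge0$, $\re\ka\ge k$, and analytic in $\ka$. Assume that $|\phi|\le A_\infty$, and that $\|\phi(\cdot,\ka)\|_{L^2_t}\le A_2$ for real $\ka\ge k$. Then
\[
\|\phi(\cdot,\ka)^2\|_{L^2_t}\le A_2A_\infty\qquad\text{whenever }|\im\ka|\le\re\ka-k .
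\]
\end{lem}
\begin{proof}
We may take $A_\infty=1$ and $\im\ka>0$. Consider the quadrant $\{\re\zeta>k,\ \im\zeta>0\}$. The harmonic measure of its side $[k,\infty)$ seen from $\ka$ is at least $\frac12$. Let $\omega$ be the harmonic measure restricted to this side and normalized. Since $\log|\phi(t,\cdot)|$ is subharmonic and nonpositive,
\[
\log|\phi(t,\ka)|^4\le\int\log|\phi(t,\zeta)|^2d\omega(\zeta)\le\log\int|\phi(t,\zeta)|^2d\omega(\zeta).
\]
Exponentiate and integrate in $t$.
\end{proof}

Let $q$ be a smooth solution. By \eqref{mass}, $\Lambda=\sup_t\|q(t)\|$ is finite. Let $K$ be any number with
\begin{equation}\label{K}
K\ge1,\qquad K^3\ge4\Lambda^2,\qquad K^2\ge\|h_0\|_\infty .
\end{equation}
Lemmas \ref{gardner}(b) and \ref{dissip} give
\begin{equation}\label{Vb}
\begin{aligned}
|V(t,\ka)|&\le\Lambda(\re\ka)^{-1/2}&&\text{for }\re\ka\ge K,\\
\ka\|V\|_{L^2_t}+\|W\|_{L^2_t}&\le C&&\text{for real }\ka\ge K .
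\end{aligned}
\end{equation}
Put
\[
\Sigma=\{|\ka|\ge5K,\ |\arg\ka|\le\pi/5\},\qquad B=\sup_{\ka\in\Sigma}|\ka|^{1/2}\|S(\cdot,\ka)\|_{L^2_t}.
\]

\begin{lem}\label{GR}
We have $G\le C(K^2+BK^{-1/2})$.
\end{lem}
\begin{proof}
Write $\cL\phi(z)=\int_0^\infty e^{-zt}\phi(t)dt$, with $z=\sigma+i\tau$ and $0<\sigma<1$. Let $\tau_0=(20K)^3$. All estimates below are uniform in $\sigma$.

\emph{Low frequencies.} Take $\ka=K$ in \eqref{Vt}. By \eqref{K} and \eqref{Vb} we have $|V|\le K$, and $g=-V_t+g_1$ with $\|g_1\|_{L^2_t}\le CK^2$. Hence $\cL g$ converges as an improper integral, and it is the Fourier transform of the tempered distribution $e^{-\sigma t}g\mathbf 1_{t>0}$. Moreover $\cL g=V(0,K)-z\cL V+\cL g_1$, and $|V(0,K)|\le\|q(0)\|$. So
\[
\|\cL g\|_{L^2(|\tau|\le\tau_0)}\le CK^2 .
\]

\emph{High frequencies.} For $|\tau|\ge\tau_0$ choose $\ka=\ka(z)=z^{1/3}/2$. Then $|\arg\ka|<\pi/6$ and $|\ka|\ge10K$. Multiply \eqref{Vt} by $e^{-zt}$ and integrate. Since $V$ is bounded and $8\ka^3=z$,
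\begin{equation}\label{global}
\cL g=\frac{W(0,\ka)}{z^{1/3}}-z^{2/3}\Big(\cL h_0-\frac{h_0(0)}z\Big)+z^{1/3}\cL h_1+\cL(h_0^2)+\cL[S(\cdot,\ka)](z).
\end{equation}
We estimate each term in $L^2(|\tau|\ge\tau_0)$. The zero extensions of $h_0-h_0(0)e^{-t}$, $h_1$ and $h_0^2$ are bounded in $H^{2/3}$, $H^{1/3}$ and $L^2$ respectively. Hence the second, third and fourth terms have norm at most $C$.

For the first term, \eqref{ric} gives $V=\int_{-\infty}^0e^{2\ka x}(q-v^2)dx$. After an integration by parts and Lemma \ref{gardner}(b),
\[
|W(0,\ka)|\le\int_{-\infty}^0e^{|\ka|x}|q_x(x,0)|\,dx+\frac C{|\ka|}.
\]
Now $|z|^{-2/3}|d\tau|\le C\,d|\ka|$, and the real Laplace transform is bounded on $L^2(0,\infty)$. So this term also has norm at most $C$.

For the last term, cut each dyadic range of $|\tau|$ into a bounded number of segments $\Gamma$, so that $\ka(\Gamma)$ lies within distance $|\ka_*|/20$ of a point $\ka_*\in\ka(\Gamma)$. The disc $\Delta$ with center $\ka_*$ and radius $|\ka_*|/10$ is contained in $\Sigma$. For $z\in\Gamma$,
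\[
\cL[S(\cdot,\ka(z))](z)=\frac1{2\pi i}\int_{\partial\Delta}\frac{\cL[S(\cdot,\zeta)](z)}{\zeta-\ka(z)}\,d\zeta .
\]
By the Minkowski inequality and Plancherel's theorem, the norm of this function in $L^2(\Gamma)$ is at most $CB|\ka_*|^{-1/2}$. Summation over $\Gamma$ gives $CBK^{-1/2}$.

We have shown that $\|e^{-\sigma t}g\|_{L^2_t}\le C(K^2+BK^{-1/2})$. Let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By approximation we may assume that $q$ is smooth. If $\ka\in\Sigma$ and $k=|\ka|/5$, then $k\ge K$ and $|\im\ka|\le\re\ka-k$, so Lemma \ref{twoconst} applies at $\ka$.

We first check that $G<\infty$. For this we may start at a time after which $h_0=h_1=0$. Then $S=4\ka^2V^2$, and \eqref{diss} gives $\|V\|_{L^2_t}\le\Lambda\ka^{-2}$ for real $\ka\ge K$. Lemma \ref{twoconst}, applied to $V$, yields $\|S\|_{L^2_t}\le C\Lambda^2|\ka|^{-1/2}$ on $\Sigma$. Thus $B$ is finite, and so is $G$.

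We return to the original initial time. By \eqref{byG} we can take $K=C(1+G)^{1/3}$. Since $W=-v_x(0,t)-V^2$, Lemma \ref{gardner}(b) and \eqref{byG} give
\[
|W|\le C(1+G)(\re\ka)^{-1/2}\qquad\text{for }\re\ka\ge K .
\]
By \eqref{Vb} and Lemma \ref{twoconst}, $\|W^2\|_{L^2_t}\le C(1+G)|\ka|^{-1/2}$ on $\Sigma$. The terms $h_1V$ and $h_0V^2$ obey the same bound, by \eqref{Vb}. Hence $B\le C(1+G)$, and Lemma \ref{GR} gives
\[
G\le C(1+G)^{2/3}+C(1+G)^{5/6}.
\]
So $G\le C$, and \eqref{byG} completes the proof.
\end{proof}

\section{Start of proof of Theorem \ref{T2}: disappearance of bound states}\label{S4}

From now on $q$ is a fixed finite-energy solution. For real $\ka$, the existence of $v$ implies that the Dirichlet operator $-\partial_x^2+q$ has no spectrum below $-\ka^2$. The next result therefore says that its negative spectrum shrinks to zero.

\begin{prop}\label{nobound}
Let $\re\ka>0$. For large $t$ the transform $v(t;\ka)$ exists and is bounded in $H^1$. As $t\to\infty$, $\cM(t,\ka)$ converges and $V(t,\ka)\to0$. Both limits are locally uniform in $\{\al>0,\ \beta>0\}$.
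\end{prop}
\begin{proof}
Let $\mathcal K$ be the set of $\ka>0$ such that $v(t;\ka)$ exists for arbitrarily large $t$. By Theorem \ref{T1} and Lemma \ref{gardner}(b), it contains all large $\ka$.

Fix $\ka\in\mathcal K$. Since $h_0(t)\to0$, Lemma \ref{dissip} applies. Thus, on some interval $[t_0,\infty)$, $v$ exists and is bounded in $H^1$, $V\in L^2\cap L^\infty$, and $\cM$ tends to a limit $\cM_\infty(\ka)$. By \eqref{Vt} and Theorem \ref{T1}, $V_t\in L^2$. Hence $V\to0$.

We claim that $\cM_\infty(\ka)$ is bounded by a continuous function of $\ka\in(0,\infty)$. Let $m=\ka+v$ and $\lambda=(\ka^2+\sup|q|)^{1/2}$. Then $m_x=q+\ka^2-m^2$ is negative wherever $|m|>\lambda$. Since $m(-\infty)=\ka$, and $m(0,t)>0$ for large $t$, it follows that $|m|\le\lambda$ for large $t$. Young's inequality in \eqref{flux} now gives
\[
F\le-2\ka^2v^2+C_\ka(q^2+q_x^2),\qquad C_\ka=1+(1+4\lambda^2)\ka^{-2}.
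\]
Put $\Gamma_\ka=C_\ka\sup_t\|q\|_{H^1}^2/(2\ka^2)$. For $L>0$ let
\[
A(t)=\int_{-\infty}^0(1-e^{x/L})v^2dx\ge0 .
\]
The weight vanishes at $x=0$, so for large $t$
\[
A'=\frac1L\int_{-\infty}^0e^{x/L}F\,dx\le\frac{2\ka^2}L\,(A-\cM+\Gamma_\ka).
\]
Suppose $\cM_\infty(\ka)>\Gamma_\ka$. Choose $\varepsilon>0$ and a large $t_1$ such that $\cM\ge\Gamma_\ka+2\varepsilon$ for $t\ge t_1$. Then choose $L$ so large that $A(t_1)<\varepsilon$. As long as $A\le\varepsilon$ we have $A'\le-2\ka^2\varepsilon/L$. So $A$ becomes negative, which is absurd. Therefore $\cM_\infty(\ka)\le\Gamma_\ka$, as claimed.

By the claim and Lemma \ref{gardner}(a), $\mathcal K$ contains an interval around each of its points, with a radius bounded below on compact subsets of $(0,\infty)$. Hence $\mathcal K=(0,\infty)$.

Finally, fix $K$ with $K^3>4\sup_t\|q\|^2$. By Lemma \ref{gardner}, $\cM(t,\cdot)$ and $V(t,\cdot)$ are analytic and locally bounded, uniformly in $t$, on the connected set $\{\re\ka>0\}\setminus(0,K]$. Vitali's theorem gives the remaining assertions.
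\end{proof}

\section{Almost conserved quantities}\label{S5}

Fix a compact interval $I\subset(0,\infty)$, and let $\ka=\al+i\beta$ with $\beta\in I$ and $0<\al<\frac12$. The constants $C$ may depend on $D$ and $I$, but not on $\al$, $x$ or $t$. Constants that may also depend on $\al$ are written $C_\al$. Define
\begin{gather*}
\rho=y+\frac1y-2\ge0,\qquad \gamma=12\beta^2-4\al^2,\qquad R=\frac v{2\ka+v},\\
X=\al^2\Big(1+\frac1y\Big)^2\rho,\qquad \Psi=1-\frac1y+\frac{\im(\bar\ka R)}\beta,\\
\Phi=\frac wy+\frac{2|\ka|^2}\beta\big(\arg(2\ka+v)-\arg(2\ka)\big)+\al\Big(\log y+\frac1{2y^2}-\frac12\Big).
\end{gather*}
Note that $\im(2\ka+v)=\beta(1+y)>\beta$. We shall see that $\al\rho$ measures the mass at frequency close to $2\beta$.

\begin{lem}\label{ident}
We have
\begin{align}
-\im(v^2)&=2\al\beta\rho+\beta\,\partial_x(y-1-\log y),\label{id1}\\
w^2/y&=|\ka|^2\rho+\Phi_x+q\Psi+2X,\label{id2}
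\end{align}
and $\rho_t=J_x$, where
\begin{equation}\label{id3}
\begin{aligned}
J&=8(\beta^2-\al^2)\rho+4w^2/y+2q(y-1/y)\\
&=\gamma\rho+4\Phi_x+\cR,\qquad\qquad \cR=2q(y-1/y)+4q\Psi+8X .
\end{aligned}
\end{equation}
Identities \eqref{id1} and \eqref{id2} hold for every real $q\in L^2$ and all $\al,\beta>0$.
\end{lem}
\begin{proof}See Appendix \ref{AppB}.\end{proof}

The definitions give
\[
\beta^2\rho\le\cE\le2(w^2/y+|\ka|^2\rho),\qquad |R|^2\le\frac{\cE}{4\beta^2},\qquad
\Big|1-\frac1y\Big|\le\Big|y-\frac1y\Big|\le\rho+2\sqrt\rho .
\]
Consequently
\begin{equation}\label{Rpt}
|\cR|+|q\Psi|\le C\big(|q|\rho+|q|\sqrt{\cE}+X\big).
\end{equation}
By Lemma \ref{gardner}(c), we also have $|\Phi|\le C_\al|v|$, $\rho\le C_\al|v|^2$ and $\|\cR\|_{L^1}\le C_\al$. In particular $\Phi(0,t)\to0$ as $t\to\infty$, uniformly in $\beta\in I$, for each fixed $\al$.

\begin{lem}\label{small}
We have
\[
\limsup_{t\to\infty}\ \al\int_I\int_{-\infty}^0|\cR|\,dx\,d\beta\le C|\log\al|^{-1/2}.
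\]
\end{lem}
\begin{proof}
\emph{Step 1.} Every nonnegative harmonic function $h$ on $\{\al>0,\ \beta>0\}$ satisfies
\begin{equation}\label{harm}
\int_Ih(\al+i\beta)\,d\beta\le Ch(1+i).
\end{equation}
Indeed, the Herglotz representation in the variable $\ka^2$ reads
\[
h=2\al\beta\Big(a+\int_\R\frac{d\sigma(s)}{|s+\ka^2|^2}\Big),\qquad a+\int_\R\frac{d\sigma(s)}{1+s^2}\le Ch(1+i),
\]
with $a,\sigma\ge0$, and $\int_I2\al\beta|s+\ka^2|^{-2}d\beta\le C(1+s^2)^{-1}$.

We apply \eqref{harm} to two functions, for fixed $x\le0$ and $t$. By \eqref{id1}, the first,
\[
-\im\int_{-\infty}^xv^2=2\al\beta\int_{-\infty}^x\rho+\beta(y-1-\log y)(x),
\]
is a sum of two nonnegative terms. The second is $\re(e^{-i\pi/4}\sqrt{\ka+v(x)})$, which is comparable to $|\ka+v(x)|^{1/2}$ because $\im(\ka+v)>0$. Both are bounded at $\ka=1+i$ by Lemma \ref{gardner}(c). We obtain
\begin{equation}\label{rhoint}
\al\int_I\int_{-\infty}^0\rho\,dx\,d\beta\le C,
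\end{equation}
and $\int_I(y-1-\log y+|v|^{1/2})\,d\beta\le C$ at each $x$. The last bound implies $\int_I\log(1+\cE)\,d\beta\le C$. Since $\cE\le C/\al$ and $s/\log(1+s)$ is increasing,
\begin{equation}\label{Esup}
\sup_{x\le0}\ \al\int_I\cE\,d\beta\le C|\log\al|^{-1}.
\end{equation}

\emph{Step 2.} As $1/y\le2+\rho$, we have $X\le C\al^2(1+1/y)\cE(1+\cE)$. Multiplying \eqref{Eineq} by $1+\cE$ and integrating, we get $\int X\,dx\le C\int q^2(1+\cE)\,dx$. Hence, by \eqref{Esup},
\begin{equation}\label{Xint}
\al\iint X\le C|\log\al|^{-1},
\end{equation}
where double integrals are over $x<0$ and $\beta\in I$. By \eqref{rhoint} and \eqref{Esup},
\begin{equation}\label{qrho}
\al\iint|q|\rho\le\Big(\al\iint q^2\rho\Big)^{1/2}\Big(\al\iint\rho\Big)^{1/2}\le C|\log\al|^{-1/2}.
\end{equation}

\emph{Step 3.} Integrate \eqref{id2} in $x$, and use \eqref{Rpt} and the boundedness of $q$ in $L^2\cap L^\infty$:
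\[
\int\cE\,dx\le C\Big(\int(\rho+X)\,dx+|\Phi(0,t)|+\Big(\int\cE\,dx\Big)^{1/2}\Big).
\]
The left side is finite, so the last term can be absorbed at the cost of a constant. By \eqref{rhoint} and \eqref{Xint}, $\al\iint\cE\le C$ for large $t$. Hence $\al\iint|q|\sqrt\cE\le C\sqrt\al$ for large $t$. Together with \eqref{Rpt}, \eqref{Xint} and \eqref{qrho}, this proves the lemma.
\end{proof}

We deduce that $\al\rho$ concentrates near the ray $x=-\gamma t$.

\begin{prop}\label{prop}
Let $\zeta\ge0$ be smooth, with $\zeta(0)=0$ and $\zeta'$ compactly supported. Then
\[
\limsup_{T\to\infty}\ \al\int_I\int_{-\infty}^0\zeta\Big(\frac xT+\gamma\Big)\rho(x,T)\,dx\,d\beta\le C\|\zeta'\|_\infty|\log\al|^{-1/2}.
\]
\end{prop}
\begin{proof}
Fix $\al$. Let $\chi=\zeta((x+\gamma t)/T)$ and $\Pi(t)=\int_{-\infty}^0\rho\,dx$. Then $\chi_t=\gamma\chi_x$ and $\Pi'=J(0,t)$, so \eqref{id3} gives
\[
\frac d{dt}\int\chi\rho=\zeta\Big(\frac{\gamma t}T\Big)\Pi'-4(\chi_x\Phi)(0,t)+4\int\chi_{xx}\Phi-\int\chi_x\cR .
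\]
We integrate over $t\in[0,T]$ and $\beta\in I$, and let $T\to\infty$. The initial term $\iint\zeta(x/T)\rho(x,0)$ tends to zero by dominated convergence. By \eqref{id1} and Proposition \ref{nobound}, $\Pi(t)$ tends to a limit $\Pi_\infty$, uniformly in $\beta$. Therefore
\[
\int_0^T\zeta\Big(\frac{\gamma t}T\Big)\Pi'dt=\zeta(\gamma)(\Pi(T)-\Pi_\infty)-\frac\gamma T\int_0^T\zeta'\Big(\frac{\gamma t}T\Big)(\Pi-\Pi_\infty)\,dt\to0 .
\]
The second term contributes $o(1)$, since $\chi_x=O(1/T)$ and $\Phi(0,t)\to0$. The third contributes $O(T^{-1/2})$, since $\|\chi_{xx}\|=O(T^{-3/2})$ and $\|\Phi\|\le C_\al$. The last is estimated by Lemma \ref{small}.
\end{proof}

\section{End of proof of Theorem \ref{T2}}\label{S6}

Suppose that $|q(x_n,t_n)|\ge\varepsilon>0$, with $x_n\le0$ and $t_n\to\infty$. Extend $q$ and $v$ by zero to $x>0$. Along a subsequence,
\[
q(\cdot+x_n,t_n)\rightharpoonup\phi\ \text{ in }L^2(\R),\qquad x_n/t_n\to-12\beta_0^2,\qquad \beta_0\in[0,\infty].
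\]
The $H^1$ bound shows that $\phi\ne0$.

\emph{Step 1: the measure of the profile.} Fix $\ka$ with $\re\ka>0$. By Proposition \ref{nobound}, the functions $v(\cdot+x_n,t_n;\ka)$ are bounded in $H^1$ on each side of $-x_n$, and their jump at that point tends to zero. Any subsequence thus has a locally uniform limit point in $H^1(\R)$, which solves \eqref{ric} with $q=\phi$. By uniqueness the whole sequence converges to this solution $v_\phi$.

So $\cM_\phi(\ka)=\int_\R v_\phi^2$ is defined and analytic on the \emph{whole} half-plane $\re\ka>0$. It is nonnegative for real $\ka$, and $O(\ka^{-2})$ as $\ka\to+\infty$. By \eqref{id1},
\[
-\im\cM_\phi=2\al\beta\int_\R\rho_\phi\,dx\ge0\qquad(\beta>0).
\]
Hence $\cM_\phi$ is a Stieltjes function of $\ka^2$: there is a finite measure $\mu\ge0$ on $[0,\infty)$ with
\begin{equation}\label{stj}
\cM_\phi(\ka)=\int\frac{d\mu(s)}{s+\ka^2},\qquad -\im\cM_\phi(\ka)=\int\frac{2\al\beta\,d\mu(s)}{|s+\ka^2|^2}.
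\end{equation}

\emph{Step 2: $\mu$ is carried by at most two points.} Let $I\subset(0,\infty)$ be a compact interval not containing $\beta_0$. There is $d>0$ such that, for $\al$ small, $\beta\in I$ and $x\in\R$, we have $|(x+x_n)/t_n+\gamma|>d$ for large $n$. Apply Proposition \ref{prop} with $\zeta=1$ outside $(-d,d)$. Fatou's lemma gives
\[
\al\int_I\int_\R\rho_\phi\,dx\,d\beta\le C\|\zeta'\|_\infty|\log\al|^{-1/2}.
\]
Thus $\int_I\im\cM_\phi\,d\beta\to0$ as $\al\to0$. On the other hand, if $\sqrt s$ is interior to $I$, then $\int_I2\al\beta|s+\ka^2|^{-2}d\beta\to\pi/(2\sqrt s)$. By \eqref{stj} and Fatou's lemma, $\mu$ gives no mass to the set of such $s$. So $\mu$ is carried by $\{0,\beta_0^2\}\cap[0,\infty)$.

\emph{Step 3: $\mu$ has no atoms.} Let $\beta\ge\al$, and write $v=v_\phi$, $R=v/(2\ka+v)$. From \eqref{ric},
\[
v^2-\phi R=\partial_x\big(2\ka\log(2\ka+v)-v\big),\qquad R_x+2\ka R=\frac{\phi\,(1-R)^2}{2\ka}.
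\]
Since $2\ka+v$ stays in the upper half-plane, the first identity gives $\cM_\phi=\int\phi R$. Also $|1-R|\le2|\ka|/\beta\le3$. For any splitting $\phi=\phi_1+\phi_2$, the second identity and Young's inequality give
\[
\al|\ka|\,\|R\|\le C\big(\sqrt\al\,\|\phi_1\|_{L^1}+\|\phi_2\|\big).
\]
We can take $\phi_1\in L^1$ and $\|\phi_2\|$ arbitrarily small. Hence $\al\beta|\cM_\phi(\ka)|\to0$ as $\al\to0$, uniformly in $\beta\ge\al$. In \eqref{stj}, the choice $\beta=\al$ shows that $\mu(\{0\})=0$. If $0<\beta_0<\infty$, the choice $\beta=\beta_0$ shows that $\mu(\{\beta_0^2\})=0$.

We conclude that $\cM_\phi=0$. For real $\ka$ this means $v_\phi=0$, so $\phi=0$ by \eqref{ric}. This contradiction proves Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T3}}\label{S7}

It suffices to prove the statement for $q$, extended by zero. Fix $K$ with $K^3>4\sup_t\|q\|^2$, and let $\ka\ge K$ be real. Then $\|v\|_\infty\le\ka/2$, and \eqref{ric} gives $2\ka\|v\|_\infty\le\|q\|_\infty+\|v\|_\infty^2$. So $\|v(t)\|_\infty\to0$ by Theorem \ref{T2}. It follows that the zero extension of $v$ satisfies
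\begin{equation}\label{lin}
v-\ell\to0\ \text{ in }L^2(\R),\qquad \ell=(\partial_x+2\ka)^{-1}q .
\end{equation}
Put $a_\ka(s)=(s+4\ka^2)^{-1}$. By \eqref{lin} and Proposition \ref{nobound}, $\int a_\ka(\xi^2)|\widehat q|^2d\xi=\cM+o(1)$ converges. The functions $(1+s)a_\ka$, $\ka\ge K$, span a dense subspace of $C([0,\infty])$, by the Hahn--Banach theorem and uniqueness for the Stieltjes transform. The measures $|\widehat q|^2d\xi$ are even, and tight by Theorem \ref{T1}. They therefore converge weakly to a measure $\nu$.

Fix $\theta\in\R$, let $\chi=e^{i\theta x/T}$, and define for $\tau>0$
\[
Z_T(\tau,a)=\int_\R\chi\,q\;a(-\partial_x^2)q\,dx\,\Big|_{t=\tau T},\qquad |Z_T(\tau,a)|\le C\sup|a| .
\]
Below, $\simeq$ means equality up to $O(1/T)$ and to terms that tend to zero as $t\to\infty$, uniformly in $T\ge1$. From \eqref{lin} and integration by parts,
\[
\int\chi v^2\simeq\int\chi\ell^2\simeq\int\chi\,q\,a_\ka(-\partial_x^2)q,\qquad \int\chi qv\simeq2\ka\int\chi\ell^2 .
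\]
Integrating the term $q_xv$ of $F$ by parts and using \eqref{ric}, we get
\[
\int_{-\infty}^0\chi F\simeq\int\chi\,(3q^2-4\ka qv-4\ka^2v^2)\simeq3\int\chi\,q\,(sa_\ka)(-\partial_x^2)q .
\]
By \eqref{flux}, $\frac d{dt}\int\chi v^2=\partial_t\cM-\frac{i\theta}T\int\chi F$. Integrate over $[0,\tau T]$ and note that $\int\chi v^2(x,0)dx\to\cM(0,\ka)$. We find, as $T\to\infty$,
\begin{equation}\label{Z}
Z_T(\tau,a)+3i\theta\int_0^\tau Z_T(\tau',sa)\,d\tau'\to\int a(\xi^2)\,d\nu
\end{equation}
for $a=a_\ka$. Both sides are continuous in the norm $\sup(1+s)|a|$, uniformly in $T$. So \eqref{Z} holds for all $a\in C_c([0,\infty))$.

The function $Z(\tau,a)=\int a(\xi^2)e^{-3i\theta\tau\xi^2}d\nu$ satisfies \eqref{Z} with equality. Hence $\Theta(\tau,a)=\limsup_T|Z_T(\tau,a)-Z(\tau,a)|$ obeys
\[
\Theta(\tau,a)\le3|\theta|\int_0^\tau\Theta(\tau',sa)\,d\tau' .
\]
Iterating, $\Theta(\tau,a)\le C\sup|s^na|\,(3|\theta|\tau)^n/n!\to0$. Take $\tau=1$ and let $a$ increase to $1$, using the $H^1$ bound. This gives
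\[
\int e^{i\theta x/t}q^2(x,t)\,dx\to\int e^{-3i\theta\xi^2}d\nu\qquad\text{for every }\theta\in\R .
\]
L\'evy's continuity theorem completes the proof.\qed

\section{Proof of Theorem \ref{T4}}\label{S8}

We return to the variable $u$, and take $f=f_1=0$. Let
\[
E_2[u]=\int_{-\infty}^0\Big(u_{xx}^2-\frac{10}3uu_x^2+\frac59u^4\Big)dx .
\]
The following observation is elementary and probably known.

\begin{lem}\label{higher}
A smooth solution with $f=f_1=0$ conserves $E_2$, and its $H^3$ norm is bounded for $t\ge0$ in terms of $\|u_0\|_{H^3}$.
\end{lem}
\begin{proof}
Give $\partial_x^ju$ the weight $j+2$. By \cite{MGK}, the density of $E_2$ is a conserved density of KdV. So is $u_{xxx}^2+p$, for a suitable linear combination $p$ of $uu_{xx}^2$, $u^2u_x^2$ and $u^5$. Their fluxes are polynomials without linear terms, of weights $10$ and $12$.

At $x=0$ the equation gives $u=u_x=\partial_x^3u=\partial_x^4u=0$ and $\partial_x^6u=-6u_{xx}^2$. The nonzero factors thus have weight $4$ or at least $7$. So the first flux vanishes at $x=0$, and the second is a multiple of $u_{xx}^3(0,t)$.

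Conservation of $M$ and $E_2$, with the Gagliardo--Nirenberg inequality, bounds $u$ in $H^2$. Then, by Theorem \ref{T1},
\[
\|u(t)\|_{H^3}^2\le C+C\int_0^t|u_{xx}(0,s)|^3ds\le C+C\sup_{s\le t}\|u(s)\|_{H^3}.\qedhere
\]
\end{proof}

By scaling we assume $c=1$, and write $Q=Q_1$. Let $P(x,t)=\chi(x)Q(x-t)$, where $\chi$ is smooth, equal to $1$ for $x\le-2$ and to $0$ for $x\ge-1$. Since $\max|Q'|=3^{-1/2}$, we have for $t\le0$
\[
\|P-Q(\cdot-t)\|_{H^3(\R^-)}+\|P_t+(P_{xx}+P^2)_x\|\le Ce^t,\qquad \|P_x\|_\infty\le3^{-1/2}+Ce^t .
\]
Let $u_n$ be the smooth solution on $[-n,\infty)$ with $u_n(-n)=P(-n)$. By Lemma \ref{higher}, it is bounded in $H^3$ uniformly in $n$ and $t$. The difference $u_n-P$ vanishes at $x=0$ together with its derivative, so
\[
\frac d{dt}\|u_n-P\|\le\|P_x\|_\infty\|u_n-P\|+Ce^t .
\]
Because $3^{-1/2}<1$, Gronwall's lemma and interpolation give, for $-n\le t\le0$,
\begin{equation}\label{un}
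\|u_n-P\|\le Ce^t,\qquad \|u_n-P\|_{H^2}\le Ce^{t/3}.
\end{equation}
In particular $\|\partial_xu_n\|_\infty\le3^{-1/2}+Ce^{t/3}$.

Let $\tilde u$ be a finite-energy solution on $[-n,\infty)$, with zero boundary data and $\|\tilde u(-n)-P(-n)\|\le Ce^{-n}$. The same energy estimate, justified by approximation, gives $\frac d{dt}\|\tilde u-u_n\|\le\|\partial_xu_n\|_\infty\|\tilde u-u_n\|$. Hence
\begin{equation}\label{cauchy}
\|\tilde u(t)-u_n(t)\|\le Ce^{-n}e^{(t+n)/\sqrt3},\qquad -n\le t\le0 .
\end{equation}
For fixed $t$ the right side tends to zero as $n\to\infty$. With $\tilde u=u_m$, $m>n$, this shows that $u_n(t)$ converges in $L^2$, hence in $H^2$, for each $t\le0$. By Theorem \ref{well} it converges for all $t$ to a solution $U$, which is bounded in $H^3$ and satisfies \eqref{un}. Uniqueness also follows from \eqref{cauchy}.

Theorems \ref{T2} and \ref{T3} apply to $U$. Its mass and $E_2$ are constant, and equal to those of $Q$ on the line. Using $Q''=Q-Q^2$ and $Q'^2=Q^2-\frac23Q^3$, together with
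\[
\int_\R Q^2=6,\qquad \int_\R Q^3=\frac{36}5,\qquad \int_\R Q^4=\frac{324}{35},
\]
we find $\|U(t)\|^2=6$ and $E_2[U]=\frac{18}7$. Since $\|U(t)\|_\infty\to0$, it follows that $\|U_{xx}(t)\|^2\to\frac{18}7$. Finally, $U=U_x=0$ at $x=0$, so the zero extension of $U(t)$ is bounded in $H^{7/3}(\R)$. The measures $\xi^4|\widehat U|^2d\xi$ are therefore tight, and $\int\xi^4d\nu=\frac{18}7$.\qed

\appendix

\section{Proof of Lemma \ref{gardner}}\label{AppA}

(a) The difference $d$ of two solutions $v,\tilde v$ solves $d_x+(2\ka+v+\tilde v)d=0$. It is unbounded at $-\infty$ unless it vanishes. Writing $v=(\partial_x+2\ka)^{-1}(q-v^2)$ gives $\|v\|_\infty\le\|q\|/(2\sqrt\al)+A^2$, and then \eqref{ric} gives the $H^1$ bound.

The operator $\partial_x+2\ka+2v$ has an inverse $\mathcal T$ whose kernel is supported in $x'<x$ and satisfies
\begin{equation}\label{kernel}
\Big|\exp\Big(-2\ka(x-x')-2\int_{x'}^xv\Big)\Big|\le e^{A^2/\al}e^{-\al(x-x')} .
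\end{equation}
So $\mathcal T$ maps $L^1+L^2$ into $L^2\cap L^\infty$, with a norm controlled by $A$ and $\al$. The function $v+d$ is the transform associated with $(\tilde q,\tilde\ka)$ when
\[
d=\mathcal T\big(\tilde q-q-2(\tilde\ka-\ka)(v+d)-d^2\big).
\]
For small $r$ the right side is a contraction on a small ball of $L^2$, and it is analytic in the parameters. The fixed point is bounded, hence belongs to $H^1$.

(b) The operator $(\partial_x+2\ka)^{-1}$ has norm at most $1/(2\al)$ on $L^2$, and at most $1/(2\sqrt\al)$ from $L^2$ to $L^\infty$. So $v\mapsto(\partial_x+2\ka)^{-1}(q-v^2)$ preserves the set defined by the first two bounds, and is an $L^2$ contraction on it. Then $\|v\|^2\le\al/4$, and the third bound follows from $v_x=\mathcal Tq_x$ and \eqref{kernel}.

(c) The argument of (b) gives a solution on a half-line $(-\infty,-N)$, with $y\to1$ at $-\infty$. Continue it to the right as a solution of the differential equation. By \eqref{yw}, $y$ stays positive. With $p=\al+\re v$, we have $y_x=2\al-2py$ and $(|v|^2)_x=2q\re v-2(\al+p)|v|^2$. Therefore
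\[
\cE_x+2\al\Big(1+\frac1y\Big)\cE=\frac{2q\re v}y\le\frac{q^2}\al+\frac{\al\cE}y .
\]
This yields \eqref{Eineq} and $\int\cE\le\|q\|^2/\al^2$. The bound on $\cE$ confines $\ka+v$ to a compact subset of the upper half-plane. So the solution exists on $\Omega$, and $|v|^2\le C\cE$ is integrable. The $H^1$ bound follows from (a).\qed

\section{Proof of Lemma \ref{ident}}\label{AppB}

We have $\im(v^2)=2\beta(y-1)(w+\al(y-1))$. By \eqref{yw},
\[
\partial_x(y-1-\log y)=-2w(y-1)-2\al(1+y)\rho .
\]
Since $y\rho=(y-1)^2$, this proves \eqref{id1}.

Next, \eqref{ric} gives $\partial_x\log(2\ka+v)=q(1-R)/(2\ka)-v$. From this and \eqref{yw},
\begin{align*}
\partial_x\Big(\frac wy\Big)&=\frac qy+\frac{w^2}y+|\ka|^2\Big(y-\frac1y\Big)-2\al w\frac{1-y^2}{y^2},\\
\frac{2|\ka|^2}\beta\partial_x\arg(2\ka+v)&=-q\Big(1+\frac{\im(\bar\ka R)}\beta\Big)-2|\ka|^2(y-1),\\
\al\,\partial_x\Big(\log y+\frac1{2y^2}\Big)&=2\al w\frac{1-y^2}{y^2}-2X .
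\end{align*}
The sum of these three identities is \eqref{id2}.

Finally, the imaginary part of \eqref{vt} is
\[
y_t=\partial_x\big((2q+4\beta^2-12\al^2)y-8\al w\big).
\]
We claim that
\[
\Big(\frac1y\Big)_t=\partial_x\Big(\frac{8(\beta^2-\al^2)-2q+4w^2}y+8\al w+4|\ka|^2y\Big).
\]
Indeed, the left side minus the right side, multiplied by $y^2$, equals
\[
-4y_x\big(q-w^2+|\ka|^2(y^2-1)\big)+4w_x\big(2\al(1-y^2)-2wy\big),
\]
which vanishes by \eqref{yw}. Adding the two conservation laws and subtracting a constant from the flux gives $\rho_t=J_x$, with the first expression for $J$. The second follows from \eqref{id2}.\qed

\end{document}
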